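# The smallest stars that fail the Aboulker–Charbit–Naserasr conjecture, and sharp bounds for the claw

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubian and Kuffner proved that claw-free oriented graphs without directed triangles have unbounded dichromatic number. We improve this in two directions. First, we replace the claw by a star with two leaves: oriented graphs in which every out-neighbourhood is a tournament can exclude a five-vertex hero and still have unbounded dichromatic number. Neither the star nor the hero can be made smaller. Second, we show that the largest dichromatic number of a $(\text{claw},\vec C_3)$-free oriented graph with clique number $\omega$ is $\Theta(\sqrt\omega)$, even when all directed cycles up to any fixed length are excluded. In terms of the number $n$ of vertices, the maximum over $(\text{claw},\vec C_3)$-free oriented graphs is $n^{1/3-o(1)}$.

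## 1. Introduction

All digraphs are finite oriented graphs. A digraph is *$F$-free* if it has no induced copy of $F$. Adjacency, cliques, the clique number $\omega$ and claws (induced copies of $K_{1,3}$) refer to the underlying graph. The *dichromatic number* $\vec\chi(D)$ is the least number of acyclic sets that partition $V(D)$.

A tournament $H$ is a *hero* if $H$-free tournaments have bounded dichromatic number. The tournament $\Delta(1,1,H)$ is obtained from $H$ by adding vertices $a,b$ with $a\to b$ and $b\to h\to a$ for all $h\in V(H)$. If $H$ is a hero, then so is $\Delta(1,1,H)$ [7]. In particular, $\Delta(1,1,\vec C_3)$ is a hero on five vertices.

We write $TT_k$ for the transitive tournament on $k$ vertices. We write $S_2^+$ for the star with two leaves and both arcs leaving the centre, and $S_2^-$ for its reverse. Thus $D$ is $S_2^+$-free exactly when every out-neighbourhood is a tournament.

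### Previous results

Aboulker, Charbit and Naserasr [4] conjectured that, for every oriented star forest $F$ and every hero $H$, the $(F,H)$-free digraphs have bounded dichromatic number.

The conjecture holds when $H$ is transitive [9], when $F$ has no arcs [12], and when $F$ is a directed path on at most three vertices (see [2]). It fails for $F=K_1+\vec K_2$ [2].

For stars, Carbonero, Koerts, Moore and Spirkl [8] disproved it for every orientation of $K_{1,5}$ with $H=\vec C_3$, and for every orientation of $K_{1,4}$ with $H=\Delta(1,1,\vec C_3)$. The best result so far is due to Aubian and Kuffner [5], who disproved it for every orientation of $K_{1,3}$ with $H=\vec C_3$. They orient the rook graph $R_N=L(K_{N,N})$ and use the Gallai–Witt theorem to force a monochromatic directed 4-cycle. They give no explicit growth rate.

This left $S_2^+$ and $S_2^-$, for which the conjecture remained open (see [3, 15]) and the known results were positive. Aboulker, Aubian and Charbit [1] and Steiner [15] proved that $(S_2^+,\vec C_3)$-free digraphs satisfy $\vec\chi\le2$. Steiner also proved the conjecture for $S_2^+$ when $H$ is a directed triangle with an added source or an added sink.

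### New results

**Theorem 1.** For every $k$ there is an $(S_2^+,\Delta(1,1,\vec C_3))$-free digraph $D$ with $\vec\chi(D)>k$. Moreover, every subtournament of $D$ has dichromatic number at most $2$.

In particular, the local-to-global theorem for tournaments [13] does not extend to digraphs whose out-neighbourhoods are tournaments. Theorem 1 also completes the following classification.

**Corollary 2.** Let $F$ be an oriented star forest. The $(F,H)$-free digraphs have bounded dichromatic number for every hero $H$ if and only if $F$ has no arcs or is a directed path on two or three vertices.

*Proof.* The positive cases are quoted above. Any other $F$ is either disconnected and contains an induced $K_1+\vec K_2$, or is a star containing $S_2^+$ or $S_2^-$. In the first case apply [2]. In the second apply Theorem 1, reversing all arcs if necessary. ∎

The hero in Theorem 1 has the fewest possible vertices.

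**Theorem 3.** Every $(S_2^+,\Delta(1,1,TT_k))$-free digraph satisfies $\vec\chi\le 18\cdot4^k+2$. Consequently, for every tournament $H$ on at most four vertices, $(S_2^+,H)$-free digraphs have bounded dichromatic number.

For the pair $(\text{claw},\vec C_3)$ itself, we extend the theorem of [5] to arbitrary directed girth and find the exact order of growth.

**Theorem 4.**

(a) For all $g\ge3$ and $\omega\ge2$ there is a claw-free digraph with clique number $\omega$, with no directed cycle of length at most $g$, and with $\vec\chi>\sqrt\omega/8$.

(b) Every $(\text{claw},\vec C_3)$-free digraph satisfies $\vec\chi\le36\sqrt\omega+C$, where $C$ is an absolute constant.

(c) The largest dichromatic number of a $\vec C_3$-free orientation of $R_N$ lies between $\sqrt N/8$ and $5\sqrt N$.

**Theorem 5.** The largest dichromatic number of a $(\text{claw},\vec C_3)$-free digraph on $n$ vertices is $\Omega(n^{1/3}/\log n)$ and $O(n^{1/3})$.

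## 2. The star with two leaves: proof of Theorem 1

Put $m=k+1$ and order $W=[m]^m$ lexicographically. For $x\ne y$ in $W$, let $\delta(x,y)$ be the first coordinate in which they differ, and put $\delta(x,x)=\infty$.

The vertex set of $D$ is $W\times[m]$. We call $i$ the *level* of $(x,i)$. Write $(x,i)\prec(y,j)$ if $x<y$, or if $x=y$ and $i<j$. Define
$$I(x,i)=\{q\in W:\delta(q,x)=i\}\ \cup\ \{q\in W:\delta(q,x)\ge i\text{ and }q\le x\}.$$
Note that $x\in I(x,i)$.

Two distinct vertices $u,v$ are adjacent when $I(u)\cap I(v)\neq\emptyset$. An edge with ends $(x,i)\prec(y,j)$ is called *reversed* if
$$\delta(x,y)=i<j.$$
A reversed edge is oriented $(y,j)\to(x,i)$. Every other edge is oriented $(x,i)\to(y,j)$.

For each $q\in W$, the set $K_q=\{v:q\in I(v)\}$ is a clique.

**Claim 1.** If $(x,i)\prec(y,j)$ are joined by an edge that is not reversed, then $\delta(x,y)\ge j$.

*Proof.* Suppose that $d=\delta(x,y)<j$, and take $q\in I(x,i)\cap I(y,j)$. Since $\delta(q,y)\ge j>d$, the word $q$ agrees with $y$ in the first $d$ coordinates. Hence $\delta(q,x)=d$ and $q>x$. Now $q\in I(x,i)$ forces $d=i$, so the edge is reversed, a contradiction. ∎

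**Claim 2.** $D$ is $S_2^+$-free.

*Proof.* Consider an edge with ends $(x,i)\prec(y,j)$. If it is reversed, then $y\in I(x,i)$ by definition. Otherwise $x\in I(y,j)$ by Claim 1. In both cases the word of the tail belongs to the set $I$ of the head. So the out-neighbourhood of any vertex $(z,h)$ lies in the clique $K_z$. ∎

**Claim 3.** Every nonempty clique $K$ is contained in some $K_q$.

*Proof.* Choose $(y,j)\in K$ of maximum level. Every $(x,i)\in K$ satisfies $\delta(x,y)\ge i$, because a word in $I(x,i)\cap I(y,j)$ agrees with both $x$ and $y$ in the first $i-1$ coordinates. Put
$$A=\{(x,i)\in K:\delta(x,y)=i<j\},\qquad B=K\setminus A.$$
Then $(y,j)\in B$. Let $q$ be the smallest word occurring in a vertex of $B$.

We have $\delta(q,y)\ge j$. This is trivial if $q=y$. If $q<y$, the edge between $(y,j)$ and a vertex of $B$ with word $q$ is not reversed, so Claim 1 applies.

It follows that $\delta(q,x)=i$ for $(x,i)\in A$, while $\delta(q,x)\ge i$ and $q\le x$ for $(x,i)\in B$. Thus $K\subseteq K_q$. ∎

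**Claim 4.** Partition $K_q$ into $L=\{(x,i)\in K_q:x<q\}$ and $R=K_q\setminus L$. Then $L$ and $R$ are transitive, and every directed triangle in $K_q$ has exactly one vertex in $L$.

*Proof.* Let $(x,i)\prec(y,j)$ be in $R$. Then $q\le x\le y$ and $\delta(q,y)\ge j$, so $\delta(x,y)\ge j$. Hence $R$ contains no reversed edge and is transitive.

Let $u=(x,i)\in L$. Since $q>x$, we have $\delta(x,q)=i$. Let $v=(y,j)$ be another vertex of $K_q$.

1. If $j>i$, then $y$ agrees with $q$ in the first $i$ coordinates. So $x<y$ and $\delta(x,y)=i<j$, which gives $v\to u$.
2. If $j\le i$ and $v\in R$, then $u\prec v$ and the edge is not reversed, which gives $u\to v$.

Edges within one level are never reversed. Together with (1), this shows that $L$ is transitive: it is ordered by decreasing level, and within each level by increasing word.

Finally, suppose that $u\to u'\to v\to u$ with $u,u'\in L$ and $v\in R$. Then (1) and (2) give
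$$\operatorname{level}(u)\ge \operatorname{level}(u')\ge \operatorname{level}(v)>\operatorname{level}(u),$$
which is impossible. ∎

By Claims 3 and 4, every subtournament of $D$ has dichromatic number at most $2$.

Suppose that $D$ contains $\Delta(1,1,\vec C_3)$, with inner triangle $c_1c_2c_3$ and additional vertices $a,b$. This copy lies in some $K_q$. By Claim 4 we may assume that $c_1\in L$ and $c_2\notin L$. The directed triangles $abc_1$ and $abc_2$ then have different numbers of vertices in $L$, contrary to Claim 4. So $D$ is $\Delta(1,1,\vec C_3)$-free.

**Claim 5.** Every $k$-colouring of $D$ has a monochromatic directed triangle.

*Proof.* We choose a word $x$ one coordinate at a time. Given $x_1,\dots,x_{i-1}$ and $a\in[m]$, let $C_a$ be the set of colours of the vertices $(y,i)$ such that $y$ begins with $x_1,\dots,x_{i-1},a$. There are only $k<m$ colours, so some $a$ satisfies $C_a\subseteq\bigcup_{b<a}C_b$. Set $x_i=a$.

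Two of the $m$ vertices $(x,1),\dots,(x,m)$ have the same colour, say $(x,i)$ and $(x,j)$ with $i<j$. By the choice of $x_i$, this colour also appears on a vertex $(y,i)$ with $y<x$ and $\delta(x,y)=i$. All three vertices lie in $K_x$, and
$$(y,i)\to(x,i)\to(x,j)\to(y,i),$$
since only the last of these edges is reversed. ∎

This proves Theorem 1.

## 3. Five vertices are necessary: proof of Theorem 3

We use a theorem of Ohtsuki, Cheung and Fujisawa [14], in the form stated in [6]: every nonempty graph has a vertex $u$ such that every induced three-vertex path with middle vertex $u$ lies in an induced cycle. Its use for graphs with an $S_2^+$-free orientation comes from [6].

Let $D$ be nonempty and $(S_2^+,\Delta(1,1,TT_k))$-free, and put $b=2^{k-1}$. The vertices that complete a given arc to a directed triangle lie in one out-neighbourhood, so they form a $TT_k$-free tournament. Hence **every arc lies in fewer than $b$ directed triangles**.

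Choose $u$ as in the quoted theorem. Every induced cycle of length at least four in the underlying graph of $D$ is directed, since each of its vertices has at most one out-neighbour on it. So $u$ cannot have two nonadjacent in-neighbours. Thus both $N^+(u)$ and $N^-(u)$ are cliques.

**Claim.** The vertex $u$ lies in at most $36b^2$ directed triangles.

*Proof.* Take a maximal family of directed triangles $T_i=(u\to v_i\to w_i\to u)$, $i\in[r]$, that pairwise share only $u$. Say that distinct indices $i,j$ *conflict* if $v_j$ or $w_j$ forms a directed triangle with an arc of $T_i$, or if the same holds with $i$ and $j$ exchanged.

There are at most $3(b-1)r$ conflicting pairs. If $r>18b$, Turán's theorem gives four pairwise nonconflicting indices. Three of them, say $1,2,3$, satisfy $v_i\to v_j$ whenever $i<j$. For $1\le i<j\le3$ we obtain the following.

- We have $w_i\to v_j$. These vertices are adjacent because both lie in $N^+(v_i)$, and $v_j\to w_i$ would form a directed triangle with the arc $w_iu$.
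- We have $w_i\to w_j$. These vertices are adjacent because both lie in $N^-(u)$, and $w_j\to w_i$ would form a directed triangle with the arc $v_jw_j$.
- The vertices $v_i$ and $w_j$ are nonadjacent. Indeed, $v_i\to w_j$ would form a directed triangle with $uv_i$, and $w_j\to v_i$ would form one with $v_jw_j$.

Then $v_2$ and $w_3$ are nonadjacent out-neighbours of $w_1$, a contradiction. So $r\le18b$.

By maximality, every directed triangle through $u$ uses one of the $2r$ arcs $uv_i$, $w_iu$. There are therefore at most $2rb\le36b^2$ such triangles. ∎

By induction on $|V(D)|$, deleting $u$ and colouring it last, $D$ has a colouring with $36b^2+1$ colours and no monochromatic directed triangle. Each colour class is $(S_2^+,\vec C_3)$-free, so it has dichromatic number at most $2$ by [1, 15]. Hence $\vec\chi(D)\le72b^2+2=18\cdot4^k+2$.

There are four tournaments on four vertices. The transitive one is covered by [9]. The directed triangle with an added source or sink is covered by [15]. The remaining one is $\Delta(1,1,TT_2)$. Every smaller tournament is contained in one of these four. ∎

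## 4. Claw-free digraphs: the lower bounds in Theorem 4

Let $G$ be a simple bipartite graph. A choice of *local orders* is a linear order of the edges at each vertex of $G$. It orients the line graph $L(G)$: put $e\to e'$ when $e$ precedes $e'$ at their common end. The resulting digraph is claw-free. It is also $\vec C_3$-free, because three pairwise intersecting edges of a bipartite graph share an end.

The next lemma is a counting bound of the kind familiar for heaps of dimers (Cartier–Foata, Viennot). We give a direct encoding proof.

**Lemma 6.** Let $G$ have $n$ vertices and maximum degree at most $d$. There are at most $2^n(4d)^f$ pairs consisting of a set $F$ of $f$ edges and local orders on $F$ that orient $L(F)$ acyclically.

*Proof.* Given such a pair, process the vertices of $G$ in a fixed order. While processing a vertex, maintain a walk starting there, initially trivial. Let $v$ be the current end of the walk, and repeat the following step.

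- If the walk is trivial and no edge of $F$ remains at $v$, write $0$ and pass to the next vertex.
- Otherwise let $e$ be the first remaining edge of $F$ at $v$.
  - If $e$ is the last edge of the walk, write $0$ and delete $e$ from both $F$ and the walk.
  - If not, write $1$, record which edge of $G$ at $v$ it is, and append it to the walk.

At all times, each edge of the walk is the first remaining edge at the vertex from which it was appended. It also precedes the previous edge of the walk in the local order there. By acyclicity, the edges of the walk are distinct. So the procedure terminates, and every edge of $F$ is appended once and deleted once.

The output consists of $2f+n$ bits and $f$ numbers in $[d]$. It determines the walk at each step, and hence the sequence of deleted edges. An edge is deleted only when it is the first remaining edge at both its ends. So this sequence determines $F$ and all its local orders. ∎

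**Lemma 7.** Every $d$-regular simple bipartite graph $G$ with $d\ge1$ has local orders for which $\vec\chi(L(G))>\sqrt d/8$.

*Proof.* Let $n=|V(G)|$ and $f=\lceil4n\sqrt d\rceil$. Choose the local orders independently and uniformly at random. For a set $F$ of $f$ edges, the probability that they restrict to prescribed local orders on $F$ is
$$\prod_v\frac1{d_F(v)!}\le\Big(\frac{en}{2f}\Big)^{2f}.$$
Here we used $s!\ge(s/e)^s$, the convexity of $s\log s$, and $\sum_v d_F(v)=2f$.

By Lemma 6, the expected number of acyclic sets of size $f$ is at most
$$2^n(4d)^f\Big(\frac{en}{2f}\Big)^{2f}\le2^n\Big(\frac{e^2}{16}\Big)^f<2^{n-f}<1.$$
So for some choice of local orders, every acyclic set has fewer than $4n\sqrt d$ elements. Since $L(G)$ has $nd/2$ vertices, the lemma follows. ∎

Taking $G=K_{N,N}$ gives the lower bound in Theorem 4(c).

**Proof of Theorem 4(a).** Let $G$ be an $\omega$-regular bipartite graph of girth greater than $g$. One is obtained as the bipartite double cover of a regular graph of large girth [11]. Orient $L(G)$ by Lemma 7. Its clique number is $\omega$.

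A shortest directed cycle has no chord and has length at least four. An induced cycle of length $\ell\ge4$ in $L(G)$ comes from a cycle of length $\ell$ in $G$. Hence every directed cycle has length greater than $g$. ∎

These examples extend to entire rook graphs. View $L(G)$ as an induced subgraph of some $R_N$. Add the other vertices one at a time, orienting every new edge towards the new vertex. This creates no directed cycle. So rook graphs have orientations with arbitrarily large directed girth and dichromatic number.

## 5. Claw-free digraphs: the upper bounds in Theorem 4

In a $\vec C_3$-free digraph every clique is transitive. Hence every induced disjoint union of cliques is acyclic.

**Lemma 8.** Let $G$ be a loopless multigraph of maximum degree at most $d$, and let $D$ be a $\vec C_3$-free orientation of $L(G)$. Then $\vec\chi(D)\le18\sqrt d$. If $G$ is bipartite, then $\vec\chi(D)\le5\sqrt d$.

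*Proof.* We may assume $d\ge1$. First let $G$ be bipartite, with sides $X$ and $Y$. Give the vertices of $Y$ independent uniform labels in $[0,1]$; almost surely they are distinct. Give each edge the label of its end in $Y$.

The edges at a vertex $x\in X$ are linearly ordered by $D$. Put $\ell=\lceil5\sqrt d\rceil$, and let $E_x$ be the event that their labels contain a strictly decreasing subsequence of length $\ell$. Then
$$\Pr(E_x)\le\binom d\ell\frac1{\ell!}\le\Big(\frac{e^2d}{\ell^2}\Big)^\ell\le e^{-5\sqrt d}.$$
Each $E_x$ is mutually independent of all but at most $d(d-1)$ of the other events, and $e\,d^2e^{-5\sqrt d}<1$. By the Lovász Local Lemma, we can choose distinct labels so that no $E_x$ occurs.

Colour each edge by the length of the longest strictly decreasing subsequence ending with it, in the order at its end in $X$. This uses at most $\ell-1<5\sqrt d$ colours.

Labels never decrease along a monochromatic arc. So the label is constant on any monochromatic directed cycle. All edges of such a cycle would then share an end in $Y$, which is impossible because they form a transitive clique.

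For general $G$, take a maximum cut. The edges outside the cut form a multigraph of maximum degree at most $d/2$. Iterating, with new colours at each step, gives
$$\vec\chi(D)\le5\sqrt d\sum_{i\ge0}2^{-i/2}<18\sqrt d.\qquad∎$$

This completes the proof of Theorem 4(c).

A graph is *quasi-line* if every neighbourhood is the union of two cliques. Chudnovsky and Seymour [10] proved that every connected quasi-line graph is a fuzzy circular interval graph or a composition of fuzzy linear interval strips. We state the part of this theorem that we need.

Call a graph *basic* if its vertices can be mapped to a circle, equipped with a family of closed intervals, so that:

- adjacent vertices with distinct images have their images in a common interval;
- two vertices are adjacent whenever their images coincide or lie in the interior of a common interval.

Fuzzy circular interval graphs, fuzzy linear interval graphs and their induced subgraphs are basic. The theorem of [10] therefore implies the following.

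> **Structure theorem.** Every connected quasi-line graph is basic, or has a vertex partition into basic induced subgraphs $G_s$ with the following property. Each $G_s$ has two designated cliques $A_s,B_s$, possibly empty or overlapping. Each designated clique carries a label. Vertices in different parts are adjacent exactly when they belong to designated cliques with the same label.

**Lemma 9.** Every $\vec C_3$-free orientation of a basic graph satisfies $\vec\chi\le7$.

*Proof.* List the nonempty fibres of the map in circular order, from an arbitrary starting point. Group consecutive fibres greedily into cliques $Q_1,\dots,Q_r$, so that $Q_j\cup Q_{j+1}$ is not a clique for any $j<r$.

Suppose that an edge joins two different blocks. In one of the two directions around the circle, all blocks strictly between them map into the interior of one interval. Their union is then a clique, so there are at most two such blocks.

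Thus each block has edges to at most six others. Colour the blocks greedily with seven colours. Each colour class is a disjoint union of cliques. ∎

**Lemma 10.** Every $\vec C_3$-free orientation of a quasi-line graph satisfies $\vec\chi\le18\sqrt\omega+9$.

*Proof.* We may assume that the graph is connected and, by Lemma 9, not basic. Take the partition from the structure theorem, and use disjoint palettes on the following sets.

- The vertices in no designated clique induce a disjoint union of basic graphs. They need at most seven colours.
- Each of $\bigcup_s(A_s\setminus B_s)$ and $\bigcup_s(B_s\setminus A_s)$ induces a disjoint union of cliques, one for each label. Together they need at most two colours.
- The set $\bigcup_s(A_s\cap B_s)$ induces the line graph of a loopless multigraph. To see this, represent a vertex of $A_s\cap B_s$ by an edge joining the labels of $A_s$ and $B_s$; if these labels coincide, use a new private vertex as the second end. The multigraph has maximum degree at most $\omega$, so $18\sqrt\omega$ colours suffice by Lemma 8. ∎

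**Proof of Theorem 4(b).** We may assume that the underlying graph is connected. Let $L_0,L_1,\dots$ be its distance layers from a fixed vertex.

The layers $L_0$ and $L_1$ have independence number at most two. By [12], $\vec C_3$-free digraphs of independence number at most two have dichromatic number at most an absolute constant $c_0$.

Now let $i\ge2$ and $x\in L_i$, and choose a neighbour $p\in L_{i-1}$ of $x$. The neighbours of $p$ in $L_i$ form a clique, since $p$ also has a neighbour in $L_{i-2}$ and is not the centre of a claw. The neighbours of $x$ in $L_i$ that are nonadjacent to $p$ form a clique, since $x$ is not the centre of a claw. So $L_i$ induces a quasi-line graph.

Use one palette on the even layers and another on the odd layers. By Lemma 10,
$$\vec\chi\le2\max\{c_0,\,18\sqrt\omega+9\}.\qquad∎$$

## 6. Dependence on the number of vertices: proof of Theorem 5

**Upper bound.** Repeatedly remove a clique with more than $n^{2/3}$ vertices and give it a new colour. This happens at most $n^{1/3}$ times. Applying Theorem 4(b) to what remains gives $\vec\chi\le37n^{1/3}+C$.

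**Lower bound.** Let $t$ be large, and let $X,Y$ be disjoint sets of size $t$. For each $(u,v)\in X\times Y$, choose $s_{uv}\in[t]$ independently and uniformly. Join $u$ to $v$ by $t$ parallel edges. The $j$th of them has *height* $j$ at $u$ and height $j+s_{uv}$ at $v$.

Order the edges at each vertex by height, breaking ties arbitrarily. Parallel edges are ordered in the same way at both ends, so these orders define an orientation $D$ of the line graph. It has $t^3$ vertices and, as in Section 4, is $(\text{claw},\vec C_3)$-free.

A *window* consists of a nonempty set $U\subseteq X\cup Y$ and nonempty integer intervals $J_u\subseteq[2t]$ for $u\in U$, such that $\sum_{u\in U}|J_u|\le3t$. An edge *fits* the window if both its ends lie in $U$ and its heights lie in the corresponding intervals. A pair $(u,v)\in(U\cap X)\times(U\cap Y)$ is *active* if $s_{uv}\in J_v-J_u$. Put $K=\lceil4\ln(2t)\rceil$.

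*Step 1: the numbers $s_{uv}$ can be chosen so that every window has at most $K|U|$ active pairs.*

Fix a window with $|U|=r$. Its pairs are active independently, each with probability at most $(|J_u|+|J_v|)/t$. These probabilities sum to at most $3r$. So, for large $t$, the probability of at least $Kr$ active pairs is at most
$$\frac{(3r)^{Kr}}{(Kr)!}\le(3e/K)^{Kr}\le e^{-Kr}\le(2t)^{-4r}.$$
There are at most $(2t)^{3r}$ windows with $|U|=r$, and $\sum_{r\ge1}(2t)^{-r}<1$. A union bound proves the assertion. Fix such a choice.

*Step 2: at most $3Kt$ edges fit any window.*

An inactive pair contributes no fitting edge. An active pair $(u,v)$ contributes at most $\min(|J_u|,|J_v|)$. Put $U_h=\{u\in U:|J_u|\ge h\}$. Applying Step 1 to the restriction of the window to each nonempty $U_h$, the number of fitting edges is at most
$$\sum_{h\ge1}\#\{\text{active pairs in }U_h\}\le K\sum_{h\ge1}|U_h|\le3Kt.$$

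*Step 3: every acyclic set $F$ has at most $12Kt^2$ elements.*

List $F$ in a topological order. At each vertex, the heights are nondecreasing along this list. Cut the list greedily into maximal consecutive segments, each of which fits some window.

Extend every segment except the last by the next edge of the list. The *spread* of an extended segment at a vertex is its largest height there minus its smallest, or zero if it has no edge there.

An extended segment fits no window, and there are only $2t$ vertices. So its spreads sum to more than $3t-2t=t$. On the other hand, heights are nondecreasing, so at a fixed vertex the spreads of all extended segments sum to at most $2t$. The total of all spreads is therefore at most $4t^2$.

Hence there are fewer than $4t$ extended segments, and at most $4t$ segments. Step 2 gives $|F|\le12Kt^2$.

It follows that $\vec\chi(D)\ge t/(12K)=\Omega(t/\log t)$. Take $t=\lfloor n^{1/3}\rfloor$ and add isolated vertices to reach $n$ vertices. ∎
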